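\documentclass[oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title[Small differential operators on quadrics and incidence varieties]{An elementary proof of the vanishing theorem for small differential operators on quadrics and incidence varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fr}{{\sf F}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\sEnd}{{\mathcal E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

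\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a point--hyperplane incidence variety in characteristic $p>0$, or a smooth quadric in odd characteristic, and let $\Fr$ be its Frobenius morphism. Samokhin proved that $\Fr_*\Oo_X$ has no higher self-extensions, and that it is tilting when $p$ exceeds the Coxeter number. We give one short proof for both families. The vanishing comes from a degree count in the matrix factorization $(q,q^{p-1})$, where $q$ is the equation of $X$. Generation comes from two identities between differential operators. The only sheaf cohomology required is that of line bundles on projective spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $\mathcal D_X$ be its sheaf of differential operators. If $X$ is a flag variety in characteristic zero, then $\mathcal D_X$ has no higher cohomology \cite{BB}. In characteristic $p>0$ this can fail. R\k{a}czka \cite{Rac} has shown that it fails on all quadrics of even dimension at least four when $p$ is odd. One may ask the same question about the subsheaf $\sEnd_{\Oo_X^p}(\Oo_X)$ of \emph{small} differential operators. Its cohomology is $\Ext^\bullet_X(\Fr_*\Oo_X,\Fr_*\Oo_X)$, where $\Fr$ is the Frobenius morphism.

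Fix $k$ of characteristic $p>0$ and an integer $n\geq1$. We reprove the following two theorems of Samokhin \cite{Sam}.

\begin{theorem}\label{th:inc}
Let $X\subset\Pp^n\times(\Pp^n)^\vee$ be the variety of incident pairs of a point and a hyperplane. Then $\Hh^i(X,\sEnd_{\Oo_X^p}(\Oo_X))=0$ for all $i>0$ and all $p$.
\end{theorem}

\begin{theorem}\label{th:quad}
Let $X\subset\Pp^{n+1}$ be a smooth quadric, and suppose that $p$ is odd or $n$ is even. Then $\Hh^i(X,\sEnd_{\Oo_X^p}(\Oo_X))=0$ for all $i>0$.
\end{theorem}

We also give a direct proof of the application to derived categories.

\begin{theorem}\label{th:tilt}
Let $X$ be as in either theorem. If $p>n$, then $\Fr_*\Oo_X$ is a tilting bundle.
\end{theorem}

The Coxeter number $h$ of the relevant group is $n$ or $n+1$, so this includes the range $p>h$ of \cite{Sam}.

Two approaches to these results are in the literature. The proof in \cite{Sam} passes through crystalline differential operators to the cotangent bundle. It uses the vanishing theorems of Kempf, of Kumar--Lauritzen--Thomsen \cite{KLT} and of Mehta--van der Kallen \cite{MvdK}, and it obtains generation from derived localization \cite{BMR}. The other approach is to decompose $\Fr_*\Oo_X$. For quadrics this was done by Langer \cite{Lan}, who obtained the bound $p>n$. Achinger \cite{Ach} simplified his argument and extended it to $p=2$. Both use the classification of arithmetically Cohen--Macaulay bundles on a quadric, the cohomology of spinor bundles, and computations of Hilbert functions. For incidence varieties, \cite{SamII} finds the decomposition in types ${\bf A}_3$ and ${\bf A}_4$ and conjectures the general answer.

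Our argument needs neither the cotangent bundle nor a decomposition. Both varieties have a coordinate ring of the form $R=S/(q)$, with $S$ a polynomial ring and $q$ a nondegenerate quadratic form. The groups in question are summands of the degree zero part of $\Ext^i_{R^p}(R,R)$. We show that this module lives in degrees at most $-ip+p-2$, and these are negative for $i>0$. The bound is read off from the Jordan blocks of $q$ acting on $S$ modulo the $p$-th powers of the variables.

The ingredients have earlier sources. For odd $p$, Corollary \ref{cor:blocks} is a reformulation of Langer's key lemma (see \cite{Lan} and \cite[\S5.2]{Ach}), which he proved using binomial determinants. We prove it with tensor products of Jordan blocks, a technique of Han and Monsky \cite{HM}. A graded version of that technique appears in \cite{KMRR}, and a related use of tilting ${\bf SL}_2$-modules in \cite{RSV}. Matrix factorizations and their relation to $\Ext$ go back to Eisenbud \cite{Eis} and Buchweitz \cite{Buch}, and the factorization $(f,f^{p-1})$ of a Frobenius pushforward is used in \cite{Ohta,AK}. Reduction modulo a regular sequence that acts null-homotopically is used by Dyckerhoff and Murfet \cite{DM}. The operators in Section \ref{sec:der} are those of Bargmann and Todorov \cite{BT}, and they serve as explicit translation functors in the sense of Jantzen. Our contribution is to deduce the three theorems from these elementary tools. We prove the statements about them that we use.

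\section{Preliminaries}

\subsection{Coordinate rings}\label{sub:rings}

We treat two cases together. In each, $S$ is the polynomial ring on the $N$ variables occurring in $q$, and $R=S/(q)$. Besides the usual \emph{degree}, these rings carry a grading by a lattice $\Lambda$, which we call the \emph{weight}.

\begin{itemize}
\item[(I)] The incidence variety. Here $q=\sum_{i=0}^n x_iy_i$, $N=2n+2$ and $\Lambda=\mathbb Z^2$. The $x_i$ have weight $(1,0)$ and the $y_i$ have weight $(0,1)$.
\item[(Q)] The quadric. Here $q=\sum_{i=0}^m x_iy_i$ if $n=2m$, while $q=\sum_{i=0}^m x_iy_i+z^2$ and $p$ is odd if $n=2m+1$. We have $N=n+2$, $\Lambda=\mathbb Z$, and the weight is the degree.
\end{itemize}

Each $\lambda\in\Lambda$ defines a line bundle $\Oo_X(\lambda)$. Write $\lambda\geq0$ if its coordinates are nonnegative. For such $\lambda$,
\begin{equation}\label{eq:line}
\Hh^0(X,\Oo_X(\lambda))=R_\lambda,\qquad \Hh^i(X,\Oo_X(\lambda))=0\quad(i>0).
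\end{equation}
Indeed, let $Y$ be the ambient space $\Pp^n\times\Pp^n$ or $\Pp^{n+1}$, and let $\kappa=(1,1)$ or $2$ be the weight of $q$. The first two terms of the exact sequence
\[
0\to\Oo_Y(\lambda-\kappa)\xrightarrow{\ q\ }\Oo_Y(\lambda)\to\Oo_X(\lambda)\to0
\]
have no higher cohomology, which gives \eqref{eq:line}.

\subsection{Frobenius pushforwards}\label{sub:frob}

Let $u_1,\dots,u_N$ be the $p$-th powers of the variables, and put
\[
P=S^p=k[u_1,\dots,u_N],\qquad w=q^p\in P,\qquad A=R^p=P/(w).
\]
The ring $S$ is free over $P$, with basis the monomials whose exponents are all less than $p$. The element $w$ is the form $q$ written in the variables $u_r$. In particular, each $u_r$ is a scalar multiple of a partial derivative $\partial w/\partial u_s$.

We use the absolute Frobenius morphism $\Fr\colon X\to X$. For $\mu\in\Lambda$, the $A$-module
\[
M_\mu=\bigoplus_{\lambda\in\Lambda}R_{\mu+p\lambda}
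\]
is a direct summand of $R$. Through the isomorphism $R\to A$, $f\mapsto f^p$, it becomes a finitely generated $\Lambda$-graded $R$-module, with $R_{\mu+p\lambda}$ placed in weight $\lambda$. The associated sheaf is $\Fr_*\Oo_X(\mu)$. Indeed, on a standard affine chart $\{g\neq0\}$ both sheaves have sections $R[g^{-1}]_\mu$, with functions acting through their $p$-th powers.

\subsection{Jordan blocks}

Consider finite-dimensional graded modules over $k[t]/(t^p)$, where $\deg t=2$. On a tensor product over $k$ we let $t$ act as $t\otimes1+1\otimes t$, whose $p$-th power is again zero. For $1\leq a\leq p$, let $J_a$ be the Jordan block $k[t]/(t^a)$ placed in degrees $1-a,3-a,\dots,a-1$. Put $J_0=0$.

Every module is a direct sum of shifts of the $J_a$, with uniquely determined multiplicities. The \emph{center} of a block is the mean of its lowest and highest degrees. Call a module \emph{balanced} if all its blocks of length less than $p$ have center $0$. Direct sums and direct summands of balanced modules are balanced.

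\begin{lemma}\label{lem:tensor}
A tensor product of balanced modules is balanced.
\end{lemma}

\begin{proof}
For any $V$, the module $J_p\otimes V$ is filtered by shifts of the free module $J_p$. It is therefore free, and so it and all its shifts are balanced. Next,
\begin{equation}\label{eq:CG}
J_2\otimes J_a\simeq J_{a+1}\oplus J_{a-1}\qquad(1\leq a<p).
\end{equation}
To see this, write the left side as $k[\alpha,\beta]/(\alpha^2,\beta^a)$, with $t=\alpha+\beta$ and with $1$ in degree $-a$. Then $t^{a+1}=0$ and $t^a=a\alpha\beta^{a-1}\neq0$. So $1$ generates a copy of $J_{a+1}$, which splits off because $k[t]/(t^{a+1})$ is self-injective. The quotient has dimension $a-1$ and is generated by $\alpha$, of degree $2-a$. Hence it is $J_{a-1}$.

Thus tensoring with $J_2$ preserves balanced modules. If $V$ is balanced, so is $J_1\otimes V=V$. By \eqref{eq:CG}, $J_{a+1}\otimes V$ is a summand of $J_2\otimes(J_a\otimes V)$. Induction on $a$ shows that every $J_a\otimes V$ is balanced.
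\end{proof}

\begin{corollary}\label{cor:blocks}
Let $t$ act on $\bar S=S/(u_1,\dots,u_N)$ as multiplication by $q$. Every block of length less than $p$ has center $\sigma=N(p-1)/2$.
\end{corollary}

\begin{proof}
The module $\bar S$ is a tensor product of copies of $k[x,y]/(x^p,y^p)$ with $t=xy$ and, if $N$ is odd, one copy of $k[z]/(z^p)$ with $t=z^2$. The blocks of the former are generated by the monomials $x^b$ and $y^b$. They run from degree $b$ to degree $2p-2-b$, so they have center $p-1$. The latter occurs only for odd $p$. Its two blocks $1,z^2,\dots,z^{p-1}$ and $z,z^3,\dots,z^{p-2}$ have center $(p-1)/2$. Shift each factor to center $0$ and apply Lemma \ref{lem:tensor}.
\end{proof}

\section{Extensions on the quadric cone}

In this section only the grading by degree is used, with $A$ graded as a subring of $R$.

\begin{theorem}\label{th:cone}
For $i>0$, the module $\Ext^i_A(R,R)$ vanishes in all degrees greater than $-ip+p-2$. In particular, it vanishes in degree zero.
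\end{theorem}

\begin{proof}
Let $G=G^0\oplus G^1=S\oplus S\varepsilon$, where $\varepsilon$ is a symbol of degree $2-p$. We call $G^0$ even and $G^1$ odd. Define an odd endomorphism of this finite free $P$-module by
\[
d(f)=q^{p-1}f\varepsilon,\qquad d(f\varepsilon)=qf.
\]
It has degree $p$, and $d^2=w$. Hence $K=\End_P(G)$ is a $\mathbb Z/2$-graded complex, with differential $\delta\varphi=d\varphi-(-1)^{|\varphi|}\varphi d$, where $|\varphi|$ is the parity. We identify $\Ext$ with the cohomology of $K$, and then bound the degrees of that cohomology.

\smallskip
\emph{Step 1: for $i>0$ one has $\Ext^i_A(R,R)_j\simeq\Hh^{i\bmod2}(K)_{j+ip}$.}
Since $q$ is a nonzerodivisor in $S$, the sequence
\[
\cdots\xrightarrow{\ d\ }G^0/wG^0\xrightarrow{\ d\ }G^1/wG^1\xrightarrow{\ d\ }G^0/wG^0\to R\to0
\]
is a free resolution over $A$. Its maps preserve degrees once the degrees in the $i$-th term are raised by $ip$. So the asserted formula holds with the complex $\Hom_P(G,R)$ in place of $K$.

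Let $\pi\colon G\to R$ send $f+g\varepsilon$ to the class of $f$. As $\pi d=0$, composition with $\pi$ is a surjection of complexes $K\to\Hom_P(G,R)$, where the target has differential $\psi\mapsto-(-1)^{|\psi|}\psi d$. The kernel is $\Hom_P(G,qS\oplus S\varepsilon)$. On $qS\oplus S\varepsilon$, the odd map $s(qf+g\varepsilon)=f\varepsilon$ satisfies $ds+sd=1$. Composition with $s$ therefore contracts the kernel, and the surjection is a quasi-isomorphism.

\smallskip
\emph{Step 2: $\Hh(K)$ embeds in $\End_k(\Hh(\bar G))$, where $\bar G=G/(u_1,\dots,u_N)G$.}
Write $d$ as a matrix over $P$ in the monomial basis, and differentiate the identity $d^2=w$. Each $u_r$ is a scalar multiple of a partial derivative of $w$, so we get odd endomorphisms $s_r$ with
\[
ds_r+s_rd=u_r.
\]
Then $\delta(s_r\varphi)+s_r\delta(\varphi)=u_r\varphi$. Thus all the variables of $P$ act as zero on the cohomology of each complex $K_r=K/(u_1,\dots,u_r)K$, where $K_0=K$. Since $K$ is free over $P$, the sequences
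\[
0\to K_{r-1}\xrightarrow{\ u_r\ }K_{r-1}\to K_r\to0
\]
are exact. They give degree-preserving injections
\[
\Hh(K)\hookrightarrow\Hh(K_1)\hookrightarrow\dots\hookrightarrow\Hh(K_N).
\]
Finally, $\bar G$ is a complex of vector spaces and $K_N=\End_k(\bar G)$. Hence $\Hh(K_N)=\End_k(\Hh(\bar G))$.

\smallskip
\emph{Step 3: the degree count.}
We have
\[
\Hh(\bar G)=\frac{\ker q^{p-1}}{\im q}\ \oplus\ \frac{\ker q}{\im q^{p-1}}\,\varepsilon,
\]
with kernels and images taken in $\bar S$. A Jordan block of length $p$ contributes nothing. A block of length $a<p$ contributes its lowest vector, and its highest vector times $\varepsilon$. By Corollary \ref{cor:blocks}, their degrees are
\[
\sigma+1-a\qquad\text{and}\qquad(\sigma+a-1)+(2-p)=\sigma+1-(p-a).
\]
Both lie in the interval $[\sigma-p+2,\sigma]$. So $\End_k(\Hh(\bar G))$ vanishes in degrees greater than $p-2$. By Step 2 the same holds for $\Hh(K)$, and Step 1 gives the theorem.
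\end{proof}

\section{Quadrics and incidence varieties}

Theorems \ref{th:inc} and \ref{th:quad} are the case $\mu=0$ of the following statement.

\begin{theorem}\label{th:main}
In cases {\rm(I)} and {\rm(Q)}, for every $\mu\in\Lambda$ and every $i>0$,
\[
\Ext^i_X(\Fr_*\Oo_X(\mu),\Fr_*\Oo_X(\mu))=0.
\]
\end{theorem}

\begin{proof}
Put $\Ee=\Fr_*\Oo_X(\mu)$. Adding an element of $p\Lambda$ to $\mu$ twists $\Ee$ by a line bundle, so we may assume that the coordinates of $\mu$ lie in $[0,p-1]$. The graded $R$-module $M_\mu$ then lives in weights $\lambda\geq0$. It therefore has a graded free resolution $L_\bullet$ whose terms are finite sums of modules $R(-\lambda)$ with $\lambda\geq0$. Sheafifying gives a resolution $\widetilde L_\bullet$ of $\Ee$.

For $\lambda\geq0$, the projection formula gives
\[
\Ext^j_X(\Oo_X(-\lambda),\Ee)=\Hh^j(X,\Oo_X(\mu+p\lambda)).
\]
By \eqref{eq:line}, this is zero for $j>0$ and equals $R_{\mu+p\lambda}=\Hom_R(R(-\lambda),M_\mu)_0$ for $j=0$. Hence $\Ext^\bullet_X(\Ee,\Ee)$ is computed by the complex
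\[
\Hom_X(\widetilde L_\bullet,\Ee)=\Hom_R(L_\bullet,M_\mu)_0.
\]
Under $R\simeq A$, its $i$-th cohomology is the weight zero part of $\Ext^i_A(M_\mu,M_\mu)$. This is a direct summand of the degree zero part of $\Ext^i_A(R,R)$, which vanishes by Theorem \ref{th:cone}.
\end{proof}

\section{Derived equivalences}\label{sec:der}

\begin{definition}
A vector bundle $\Ee$ on $X$ is \emph{tilting} if $\Ext^i_X(\Ee,\Ee)=0$ for $i>0$ and the smallest thick subcategory of ${\rm D}^b(X)$ containing $\Ee$ is ${\rm D}^b(X)$. Here \emph{thick} means triangulated and closed under direct summands.
\end{definition}

Such a bundle is also a generator in the sense of \cite{Sam}. If $\mathcal F\in{\rm D}^-(X)$ and ${\rm RHom}(\mathcal F,\Ee)=0$, then $\mathcal F$ has no nonzero map to a shift of a coherent sheaf. A nonzero $\mathcal F$ would have such a map to its top cohomology sheaf, so $\mathcal F=0$.

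Let $e\in\Lambda$ be the weight of $x_0$, and let $I$ be the set of variables of weight $e$. Thus $I$ consists of the $x_i$ in case (I) and of all the variables in case (Q). Put $\Ee_a=\Fr_*\Oo_X(ae)$ for $a\in\mathbb Z$. Put $\nu=N/2-1$, so that $\nu=n$ in case (I) and $\nu=n/2$ in case (Q). Our assumption on $p$ allows us to regard $\nu$ as an element of $k$.

\begin{lemma}\label{lem:transl}
\begin{enumerate}
\item If $a(a+\nu-1)\neq0$ in $k$, then $\Ee_a$ is a summand of $\Ee_{a-1}^{\oplus I}$.
\item If $(a+n)(a+\nu+1)\neq0$ in $k$, then $\Ee_a$ is a summand of $\Ee_{a+1}^{\oplus I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\sum_i\partial_{x_i}\partial_{y_i}$, with the extra term $\frac14\partial_z^2$ if $N$ is odd. For $v\in I$, write $q_v=\partial_vq$, and for homogeneous $f\in S$ set
\[
D_vf=(\deg f+\nu-1)\,\partial_vf-q_v\Delta f.
\]
For homogeneous $g$ we have $\partial_v(qg)\equiv q_vg$ and $\Delta(qg)\equiv(\deg g+\nu+1)g$ modulo $q$. So $D_v$ preserves the ideal $(q)$ and acts on $R$. It is $A$-linear and lowers weights by $e$. It therefore induces maps $\Ee_a\to\Ee_{a-1}$, while multiplication by $v$ induces maps $\Ee_a\to\Ee_{a+1}$. It suffices to prove that on $M_{ae}$
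\begin{equation}\label{eq:ident}
\sum_{v\in I}v\circ D_v=a(a+\nu-1),\qquad\sum_{v\in I}D_v\circ v=(a+n)(a+\nu+1).
\end{equation}

All degrees in $M_{ae}$ are congruent to $a$ modulo $p$. The operator $\sum_{v\in I}v\partial_v$ acts there as $a$, and $\sum_{v\in I}vq_v$ is a multiple of $q$. This proves the first identity. Using $\Delta(vf)=v\Delta f+[\Delta,v]f$, it also gives
\[
\sum_{v\in I}D_v(vf)=(a+\nu)(a+|I|)f-\sum_{v\in I}q_v[\Delta,v]f.
\]
In case (I) the last sum is $\sum_iy_i\partial_{y_i}f=0$, and the scalar is $(a+n)(a+n+1)$. In case (Q) the last sum is the Euler operator applied to $f$, namely $af$. The scalar is then
\[
(a+n/2)(a+n+2)-a=(a+n)(a+n/2+1).
\]
This proves the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tilt}]
Let $\Cc$ be the thick subcategory generated by $\Ee_0=\Fr_*\Oo_X$. In view of Theorem \ref{th:main}, we must show that $\Cc={\rm D}^b(X)$.

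First, $\Cc$ contains $\Ee_a$ for $n+1$ consecutive values of $a$. To see this, apply Lemma \ref{lem:transl} successively, starting from $\Ee_0$.
\begin{itemize}
\item For a quadric of even dimension $n=2m$, use (1) for $a=1,\dots,m$ and (2) for $a=-1,\dots,-m$. All the factors that occur are integers in $[1,n-1]$.
\item In the other cases, use (1) for $a=1$, where the scalar is $\nu\neq0$, and (2) for $a=-1,\dots,1-n$. The factor $a+n$ lies in $[1,n-1]$. In case (I), the factor $a+\nu+1$ lies in $[2,n]$. For a quadric of odd dimension, $2(a+\nu+1)=2a+n+2$ is an odd integer of absolute value at most $n$.
\end{itemize}
Since $p>n$, none of these factors vanishes in $k$.

The bundle $\Oo_X(e)$ has $n+1$ sections without a common zero: the $x_i$ in case (I), and general linear forms in case (Q). Twist their Koszul complex and apply the exact functor $\Fr_*$. For every $a$ we obtain an exact sequence
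\[
0\to\Ee_a\to\Ee_{a+1}^{\oplus(n+1)}\to\dots\to\Ee_{a+n}^{\oplus(n+1)}\to\Ee_{a+n+1}\to0.
\]
Hence $\Cc$ contains every $\Ee_a$, and in particular $\Ee_{\pm p}=\Ee_0\otimes\Oo_X(\pm e)$. Since $\Ee_0$ generates $\Cc$, it follows that $\Cc$ is stable under tensoring with $\Oo_X(\pm e)$. In case (I) we may also exchange $x$ and $y$. So in both cases $\Cc$ is stable under tensoring with every $\Oo_X(\lambda)$.

Finally, $\Oo_X$ is a summand of $\Ee_0$, by Fedder's argument \cite{Fed}. Let $\tau\colon S\to P$ take the coefficient of $(x_0y_0)^{p-1}$ in the monomial basis of $S$ over $P$. The map $f\mapsto\tau(q^{p-1}f)$ is $P$-linear and preserves weights. It sends $1$ to $1$ and $qS$ into $wP$. It therefore induces a retraction $M_0\to A$, and hence a retraction $\Ee_0\to\Oo_X$.

Thus $\Cc$ contains all $\Oo_X(\lambda)$. On a smooth projective variety the powers of an ample line bundle generate ${\rm D}^b(X)$ as a thick subcategory, so $\Cc={\rm D}^b(X)$.
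\end{proof}

\begin{remark}
For quadrics of even dimension the proof needs only $p>n-1$, which is the bound stated for them in \cite{Sam}. Whenever $\Fr_*\Oo_X$ is tilting, standard tilting theory shows that ${\rm RHom}(\Fr_*\Oo_X,-)$ identifies ${\rm D}^b(X)$ with the bounded derived category of finitely generated right $\End(\Fr_*\Oo_X)$-modules.
\end{remark}

\end{document}
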